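\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\Delta}}

\begin{document}

\title{The sofic Kolmogorov-Sinai theorem via retractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kerr's Kolmogorov-Sinai theorem for sofic measure
entropy. The two partitions in the definition are treated one at a time, the
first by a retraction of Boolean algebras and the second by a direct count.
\end{abstract}


\maketitle

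\section{Introduction}

In Sinai's formulation, the entropy of a measure-preserving transformation is a
supremum over all finite partitions. This makes it plainly an invariant, and
the Kolmogorov-Sinai theorem makes it computable by showing that a generating
partition attains the supremum. The theorem has a short proof, which carries
over to actions of amenable groups, the setting of the work of Ornstein and
Weiss \cite{OrnWei87}.

Bowen went beyond amenability by counting models of a generating partition on
the finite sets of a sofic approximation \cite{Bow10}. Kerr and Li dispensed
with the generating partition by operator-algebraic means \cite{KerLi11}, and
Kerr then expressed the same invariant in terms of finite partitions alone
\cite{Ker13}. His definition involves two of them. A partition $\alpha$
determines which models are admitted, and a coarser partition $\xi$ determines
which models are counted as different. The entropy is a supremum over $\xi$ of
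an infimum over $\alpha$, and the main theorem of \cite{Ker13} states that both
partitions may be confined to any generating $\sigma$-algebra $\cS$. Further
developments can be found in \cite{Bow14,Hay21,KerLi16}.

Kerr's proof changes both partitions at once. It approximates one generating
algebra by another and then the second by the first, and uses these
approximations to transport models. The transport disturbs the data being
counted, so one has to pass to an auxiliary entropy defined by separated sets
and prove that separation survives.

The purpose of this note is to show that the two partitions can be handled
independently, and that these complications then disappear. To confine $\alpha$
to $\cS$ we compose models with a retraction onto a finite algebra. The
retraction fixes $\xi$, so the data being counted do not change at all. To
confine $\xi$ to $\cS$ we leave the models where they are and compare two ways
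of counting them. The complete proof is in Section~\ref{S-theorem}, and it uses
no prior result about entropy. In Section~\ref{S-comparison} we compare it with
earlier arguments and indicate what we have taken from them.

\section{Definitions and the generator theorem}\label{S-theorem}

Fix a measure-preserving action of a countable sofic group $G$ on a probability
space $(X,\cB,\mu)$, which need not be standard, and a sofic approximation
sequence $\Sigma=\{\sigma_i:G\to\Sym(d_i)\}_{i=1}^\infty$. The only property of
$\Sigma$ that we use is asymptotic multiplicativity:
\[
\lim_{i\to\infty}\frac{1}{d_i}
\big|\{k:\sigma_{i,s}\sigma_{i,t}(k)\neq\sigma_{i,st}(k)\}\big|=0
\qquad\text{for all } s,t\in G .
\]

A \emph{partition} will mean a finite partition of $X$ into nonempty measurable
sets, its atoms. We write $\cA(\alpha)$ for the algebra generated by a
partition $\alpha$, and $\alpha\geq\xi$ if $\alpha$ refines $\xi$. The letters
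$F$ and $K$ always denote finite subsets of $G$ containing the identity, and
$\alpha_F=\bigvee_{s\in F}s\alpha$. The algebra of all subsets of
$\{1,\dots,d\}$ is denoted by $\cP_d$ and its normalized counting measure by
$\zeta$. Homomorphisms are unital Boolean homomorphisms. The following
definitions are those of \cite{Ker13}.

\begin{definition}
Given a partition $\alpha$, a set $F$, a $\delta>0$, and a map
$\sigma:G\to\Sym(d)$, a homomorphism $\varphi:\cA(\alpha_F)\to\cP_d$ belongs to
$\Hom(\alpha,F,\delta,\sigma)$ if
\begin{enumerate}
\item[(i)] $\sum_{A\in\alpha}\zeta(\sigma_s\varphi(A)\sd\varphi(sA))<\delta$
for every $s\in F$, and
\item[(ii)] $\sum_{A\in\alpha_F}|\zeta(\varphi(A))-\mu(A)|<\delta$.
\end{enumerate}
For $\xi\leq\alpha$, the number of distinct restrictions $\varphi|_\xi$ of such
homomorphisms is denoted by $|\Hom(\alpha,F,\delta,\sigma)|_\xi$.
\end{definition}

\begin{definition}
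For a subalgebra $\cS$ of $\cB$ and partitions $\xi\leq\alpha$ in $\cS$ put
\begin{align*}
h^\xi(\alpha,F,\delta)&=\limsup_{i\to\infty}\frac{1}{d_i}
\log|\Hom(\alpha,F,\delta,\sigma_i)|_\xi ,\\
h^\xi(\cS)&=\inf_{\xi\leq\alpha\subseteq\cS}\ \inf_F\ \inf_{\delta>0}\
h^\xi(\alpha,F,\delta),\\
h_{\Sigma,\mu}(\cS)&=\sup_{\xi\subseteq\cS}h^\xi(\cS),
\end{align*}
with $\log 0=-\infty$. The \emph{sofic measure entropy} of the action is
$h_{\Sigma,\mu}(X,G)=h_{\Sigma,\mu}(\cB)$.
\end{definition}

Condition (ii) implies that
\begin{equation}\label{E-measure}
|\zeta(\varphi(C))-\mu(C)|<\delta\qquad\text{for all } C\in\cA(\alpha_F).
\end{equation}
Conditions (i) and (ii) are preserved when we coarsen $\alpha$, shrink $F$, or
increase $\delta$, and restrict $\varphi$ accordingly. Thus in the infimum
defining $h^\xi(\cS)$ we may require that $\alpha$ be as fine, $F$ as large,
and $\delta$ as small as we please. We will also use the fact that a Boolean
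expression $w$ in $n$ variables satisfies
\begin{equation}\label{E-boolean}
w(U_1,\dots,U_n)\sd w(V_1,\dots,V_n)\subseteq\bigcup_{j=1}^n (U_j\sd V_j),
\end{equation}
since membership of a point in $w(U_1,\dots,U_n)$ depends only on which of the
$U_j$ contain it.

A subalgebra $\cS$ is \emph{generating} if its translates generate $\cB$ as a
$\sigma$-algebra modulo null sets. An algebra is dense in the $\sigma$-algebra
it generates, so in this case any finitely many measurable sets can be
approximated arbitrarily well in measure by members of a single algebra
$\cA(\beta_K)$ with $\beta\subseteq\cS$. We are free to refine $\beta$ within
$\cS$.

The first lemma deals with the infimum in the definition of entropy, and the
second with the supremum.

\begin{lemma}\label{L-inf}
Let $\cS$ be a generating subalgebra of $\cB$ and $\xi$ a partition in $\cS$.
Then $h^\xi(\cS)=h^\xi(\cB)$.
\end{lemma}

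\begin{proof}
Clearly $h^\xi(\cS)\geq h^\xi(\cB)$. For the converse, fix a partition
$\alpha\geq\xi$, a set $F$, and a $\delta>0$, and put
$\eps=\delta/(3|\alpha_F|)$. Choose a partition $\beta\subseteq\cS$ refining
$\xi$, a set $K$, and sets $A'\in\cA(\beta_K)$ for $A\in\alpha_F$ such that
$N=\bigcup_{A\in\alpha_F}(A\sd A')$ has measure less than $\eps$.

Pick a point in each atom of $\beta_K$, outside of $N$ whenever possible, and
let $r:X\to X$ collapse each atom to its chosen point. Then
$\theta(A)=r^{-1}(A)$ defines a homomorphism $\theta:\cB\to\cA(\beta_K)$ which
is the identity on $\cA(\beta_K)$. If $x\notin N$ then $r(x)\notin N$, and so
for $A\in\alpha_F$ we have
\[
x\in A\iff x\in A'\iff r(x)\in A'\iff r(x)\in A .
\]
Therefore
\begin{equation}\label{E-retraction}
\theta(A)\sd A\subseteq N\qquad\text{for all } A\in\cA(\alpha_F).
\end{equation}

Put $\eta=\eps/(4|K||\beta|)$. For all large $i$ the map $\sigma=\sigma_i$
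satisfies $\zeta(\sigma_s\sigma_tU\sd\sigma_{st}U)<\eta$ for all $s\in F$,
$t\in K$, and $U\in\cP_{d_i}$. For such a $\sigma$, let
$\varphi\in\Hom(\beta,FK,\eta,\sigma)$ and let $\psi$ be the restriction of
$\varphi\circ\theta$ to $\cA(\alpha_F)$. We claim that
$\psi\in\Hom(\alpha,F,\delta,\sigma)$.

For $A\in\alpha_F$, \eqref{E-measure} and \eqref{E-retraction} give
$|\zeta(\psi(A))-\mu(A)|<\eta+\eps<3\eps$, and summing over $A$ yields (ii).
To check (i), let $s\in F$. For $t\in K$ and $B\in\beta$, consecutive sets in
the list
\[
\sigma_s\varphi(tB),\quad \sigma_s\sigma_t\varphi(B),\quad
\sigma_{st}\varphi(B),\quad \varphi(stB)
\]
differ by less than $\eta$ in measure. Given $A\in\alpha$, the set
$C=\theta(A)$ is a Boolean expression in the sets $tB$, so \eqref{E-boolean}
gives $\zeta(\sigma_s\varphi(C)\sd\varphi(sC))<3|K||\beta|\eta$. Moreover
$sC\sd\theta(sA)\subseteq sN\cup N$, by \eqref{E-retraction} applied to $A$ and
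to $sA$. Hence, using \eqref{E-measure},
\begin{align*}
\zeta(\sigma_s\psi(A)\sd\psi(sA))
&\leq\zeta(\sigma_s\varphi(C)\sd\varphi(sC))
+\zeta(\varphi(sC\sd\theta(sA)))\\
&<3|K||\beta|\eta+\eta+2\eps\leq 3\eps .
\end{align*}
As $|\alpha|\leq|\alpha_F|$, summing over $A$ yields (i) and proves the claim.

Since $\theta$ fixes the atoms of $\xi$, we have $\psi|_\xi=\varphi|_\xi$. Thus
\[
|\Hom(\beta,FK,\eta,\sigma_i)|_\xi\leq|\Hom(\alpha,F,\delta,\sigma_i)|_\xi
\]
for all large $i$, and so $h^\xi(\cS)\leq h^\xi(\alpha,F,\delta)$. Now take the
infimum over $\alpha$, $F$, and $\delta$.
\end{proof}

\begin{lemma}\label{L-sup}
Let $\cS$ be a generating subalgebra of $\cB$. For every partition $\gamma$ and
$\kappa>0$ there is a partition $\xi\subseteq\cS$ such that
$h^\gamma(\cB)\leq h^\xi(\cB)+\kappa$.
\end{lemma}

\begin{proof}
For $0<\eps<1$, the number of $U\in\cP_d$ with $\zeta(U)\leq\eps$ is at most
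\[
\sum_{U\in\cP_d}\eps^{|U|-\eps d}=\big(\eps^{-\eps}(1+\eps)\big)^d .
\]
Fix $\eps$ so small that this is at most $\exp(\kappa d/|\gamma|)$ for all $d$.
Choose a partition $\xi\subseteq\cS$, a set $K$, and sets $C'\in\cA(\xi_K)$
with $\mu(C\sd C')<\eps/2$ for $C\in\gamma$. Fix a Boolean expression for each
$C'$ in terms of the sets $tB$, where $t\in K$ and $B\in\xi$.

Let $\alpha\geq\gamma\vee\xi$, $F\supseteq K$, and $0<\delta\leq\eps/(2|K|+2)$,
and let $\sigma:G\to\Sym(d)$ be any map. For
$\varphi\in\Hom(\alpha,F,\delta,\sigma)$, let $C_\varphi$ be the set obtained by
substituting $\sigma_t\varphi(B)$ for $tB$ in the expression for $C'$. It
depends only on $\varphi|_\xi$. By \eqref{E-boolean}, \eqref{E-measure}, and
(i),
\begin{align*}
\zeta(\varphi(C)\sd C_\varphi)
&\leq\zeta(\varphi(C\sd C'))
+\sum_{t\in K}\sum_{B\in\xi}\zeta(\varphi(tB)\sd\sigma_t\varphi(B))\\
&<\eps/2+\delta+|K|\delta\leq\eps .
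\end{align*}
So once $\varphi|_\xi$ is known there are at most $\exp(\kappa d/|\gamma|)$
possibilities for each of the $|\gamma|$ sets $\varphi(C)$, whence
\[
|\Hom(\alpha,F,\delta,\sigma)|_\gamma
\leq\exp(\kappa d)\,|\Hom(\alpha,F,\delta,\sigma)|_\xi .
\]
It follows that $h^\gamma(\cB)\leq h^\xi(\alpha,F,\delta)+\kappa$, and we finish
by taking the infimum over $\alpha$, $F$, and $\delta$.
\end{proof}

\begin{theorem}[{\cite[Theorem~2.6]{Ker13}}]\label{T-generator}
We have $h_{\Sigma,\mu}(\cS)=h_{\Sigma,\mu}(X,G)$ for every generating
subalgebra $\cS$ of $\cB$, and in particular for every generating
$\sigma$-subalgebra.
\end{theorem}

\begin{proof}
Applying Lemma~\ref{L-inf} and then Lemma~\ref{L-sup}, we get
\[
h_{\Sigma,\mu}(\cS)=\sup_{\xi\subseteq\cS}h^\xi(\cS)
=\sup_{\xi\subseteq\cS}h^\xi(\cB)
=\sup_{\gamma\subseteq\cB}h^\gamma(\cB)=h_{\Sigma,\mu}(X,G).\qedhere
\]
\end{proof}

\section{Comparison with prior proofs}\label{S-comparison}

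The closest earlier argument, and the shortest one known to us, is Kerr's
\cite{Ker13}, which we cite using the numbering of the arXiv version. Three of
our ingredients are taken from it: composing a model with a homomorphism
$\theta$ between algebras of sets, passing approximate equivariance from a
partition to its translates, and bounding the number of small subsets of
$\{1,\dots,d\}$. The simplification comes from uncoupling the two partitions
and from making $\theta$ a retraction. This removes the following parts of
that argument.

First, Kerr constructs $\theta$ in his Lemma~2.4 by a recursive choice of
disjoint approximating sets, with errors that accumulate from step to step.
Here $\theta$ is the inverse image under a point map, so it is automatically a
homomorphism, and all of its errors on $\cA(\alpha_F)$ lie in the one set $N$.
(Points in atoms are also chosen in Section~3 of \cite{Ker13}, there in order
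to convert homomorphisms into maps with values in $X$.)

Second, his proof compares two generating algebras $\cS$ and $\cT$ through
nested approximations, in which $\theta$ must be accurate enough both for the
models being constructed and for an earlier approximation in the opposite
direction. Each of our lemmas makes a single approximation, and neither lemma
refers to the other.

Third, he must show that two models whose images under
$\varphi\mapsto\varphi\circ\theta$ are close were close to begin with, and then
relate the resulting separation numbers to the entropy. In Lemma~\ref{L-inf}
these estimates are replaced by the identity $\psi|_\xi=\varphi|_\xi$. No
pseudometrics on models, separated sets, or auxiliary entropies are needed.

Both lemmas have relatives elsewhere. Lemma~\ref{L-sup} plays the part of the
classical inequality $h(T,\gamma)\leq h(T,\xi)+H(\gamma|\xi)$ together with the
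fact that adjoining translates to $\xi$ does not change $h(T,\xi)$. Hayes
proves sofic versions of these in Section~2 of \cite{Hay21}, and
Lemma~\ref{L-sup} is a qualitative form of them with a direct proof. The
transport of models in Lemma~\ref{L-inf} is an elementary relative of the maps
between model spaces in Section~4 of \cite{Aus16}.

Finally, the counting inequalities in both lemmas hold for each sufficiently
large $i$ separately. The same proof therefore applies when the limit supremum
in the definition of entropy is replaced by a limit infimum or by a limit along
a free ultrafilter. Like Kerr's, it makes no use of asymptotic freeness, and it
does not require that $d_i\to\infty$.

\begin{thebibliography}{9}

\bibitem{Aus16}
T. Austin. Additivity properties of sofic entropy and measures on model spaces.
{\it Forum Math. Sigma} {\bf 4} (2016), e25.

\bibitem{Bow10}
L. Bowen. Measure conjugacy invariants for actions of countable sofic groups.
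{\it J. Amer. Math. Soc.} {\bf 23} (2010), 217--245.

\bibitem{Bow14}
L. Bowen. Entropy theory for sofic groupoids I: the foundations.
{\it J. Anal. Math.} {\bf 124} (2014), 149--233.

\bibitem{Hay21}
B. Hayes. Relative entropy and the Pinsker product formula for sofic groups.
{\it Groups Geom. Dyn.} {\bf 15} (2021). arXiv:1605.01747.

\bibitem{Ker13}
D. Kerr. Sofic measure entropy via finite partitions.
{\it Groups Geom. Dyn.} {\bf 7} (2013), 617--632. arXiv:1111.1345.

\bibitem{KerLi11}
D. Kerr and H. Li. Entropy and the variational principle for actions of sofic
groups. {\it Invent. Math.} {\bf 186} (2011), 501--558.

\bibitem{KerLi16}
D. Kerr and H. Li. {\it Ergodic Theory: Independence and Dichotomies}.
Springer, Cham, 2016.

\bibitem{OrnWei87}
D. S. Ornstein and B. Weiss. Entropy and isomorphism theorems for actions of
amenable groups. {\it J. Analyse Math.} {\bf 48} (1987), 1--141.

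\end{thebibliography}

\end{document}
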